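# Nonlinear quantum dressing of toroidal singularities for arbitrary mass and Teichmüller parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the back reaction of a conformally coupled scalar field on four-dimensional toroidal anti–de Sitter spacetimes, without expanding the metric around the classical solution. The Hartle–Hawking stress tensor is shown to reduce to a local Casimir sum, with an error bound that is uniform from the horizon to infinity. We prove that the Einstein equations with this source have infinitely many static black hole solutions for every Teichmüller parameter and every mass. This includes the zero and negative masses at which the classical singularity is naked. Each solution satisfies the semiclassical equations, with the stress tensor computed on the corrected geometry, up to a relative error of order $(\ell_p/\ell)\ln(\ell/\ell_p)$. If the torus is replaced by a cylinder the dressing fails: all the static black strings have positive mass, although first-order perturbation theory predicts a horizon at zero mass.

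## I. Introduction

With a negative cosmological constant $\Lambda=-3/\ell^2$, the vacuum Einstein equations admit black holes with flat compact horizons [1]. In units $\ell=1$ their metric is

$$
ds^2=-\Big(r^2-\frac Mr\Big)dt^2+\Big(r^2-\frac Mr\Big)^{-1}dr^2+r^2\,\frac{|dx+\tau\,dy|^2}{{\rm Im}\,\tau},\tag{1}
$$

where $x,y$ are periodic and $\tau$ is the Teichmüller parameter. A horizon exists only for $M>0$. For $M\le0$ the singularity at $r=0$ is naked, and the case $M=0$ can be reached by gravitational collapse [2].

Caldarelli [3] proposed that quantum effects restore cosmic censorship here. For $M=0$ and $\tau=i$ he computed the stress tensor of a conformal scalar field, and found that at first order in $\hbar$ the lapse acquires a zero. He left the inclusion of the Teichmüller parameter open. There is also a question of consistency. The zero lies where the correction is as large as the classical lapse, and the stress tensor used is that of a geometry without a horizon.

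Most later work concerns three dimensions. Dressing is known there at first order for the massless BTZ geometry [4] and for conical singularities [5], and to all orders in braneworld models [6]. In four dimensions, quantum fields have been studied on fixed toroidal backgrounds [7], while Ref. [8] describes the self-consistent problem as open. The work closest in method is that of Arkani-Hamed, Dubovsky, Nicolis and Villadoro [9]. They argued that the stress tensor of a thin, slowly varying circle can be replaced by its flat Casimir value, and obtained horizons supported by it. Casimir sources have since been used for black strings in the Standard Model [10] and for hyperbolic cusps [11].

We take the local approximation from Ref. [9] and establish three results.

1. The approximation obeys an error bound that holds uniformly on the exterior of the back-reacted black hole, horizon included (Secs. III–V).
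2. For a cylinder, the resulting nonlinear equations have no static black string with $M\le0$. A zero of the first-order lapse therefore does not imply a horizon (Sec. VI).
3. For every torus and every real $M$, the nonlinear equations have infinitely many static black holes (Sec. VII).

The third is the main result. In general the shape of the torus varies with the radius, so the proof requires a global analysis of the equations.

## II. The geometry of the problem

We consider static metrics

$$
ds^2=-S^2N\,dt^2+\frac{dr^2}{N}+r^2\,\frac{|dx+\tau\,dy|^2}{Y},\qquad Y={\rm Im}\,\tau,\tag{2}
$$

where $S$, $N$ and $\tau$ depend on $r$. Since $r$ can be rescaled, the common period $\varepsilon$ of $x$ and $y$ is a matter of convention. With $\kappa=8\pi G$ and $\ell_p^2=G\hbar$, we choose

$$
\varepsilon^4=\frac{\kappa\hbar}{2\pi^2\ell^2}=\frac{4\ell_p^2}{\pi\ell^2}\ll1 .\tag{3}
$$

A torus at $r\sim1$ then has size $\sqrt{\ell\ell_p}$, far above the Planck length and far below $\ell$.

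We call (2) a *regular black hole* if it has the following properties.

(a) $S,N,\tau$ are smooth for $r\ge r_+>0$, with $S>0$. The function $N$ has a simple zero at $r_+$ and is positive beyond it.

(b) $S$, $\tau$ and $N/r^2$ are smooth in $z=1/r$ up to $z=0$, with $S(\infty)>0$, ${\rm Im}\,\tau_\infty>0$ and $N=r^2-M/r+O(r^{-2})$.

(c) The scalar curvature is $-12$, and the proper distance $\rho$ from the horizon satisfies $\Box\rho\ge3$.

The physical mass is $\varepsilon^3\ell M/\kappa$. Section V verifies all three properties for our solutions.

The shape of the torus enters through the Eisenstein series

$$
W(\tau)={\sum_{m,n\in\mathbb Z}}'\frac{Y^2}{|m+n\tau|^4}=W_0+W_1,\qquad W_0=2\zeta(4)Y^2,\tag{4}
$$

where the prime omits $m=n=0$ and $W_0$ collects the terms with $n=0$. The function $W$ is modular invariant. Every modular orbit contains a point with $Y\ge\sqrt3/2$, so $W\ge3/2$.

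Norms and gradients in the upper half plane refer to the metric $|d\tau|^2/Y^2$. Each term of (4) is a multiple of $Y^2$ composed with an isometry. Its gradient therefore has norm twice the term, and its higher covariant derivatives are bounded by fixed multiples of the term. From this, and by comparing the sum over $m$ with an integral,

$$
|{\rm grad}\,W|\le2W,\qquad |{\rm grad}\,W_1|\le2W_1,\qquad 0<W_1\le C\,(Y^{-1}+Y^{-2}).\tag{5}
$$

Here and below $C$ and $c$ denote positive constants.

## III. Green functions

Fix a regular black hole whose functions $S,N,\tau$ do not depend on $\varepsilon$. Pass to Euclidean time, with the period that makes the horizon smooth, and unwrap the torus. The result is a manifold $X=D\times\mathbb R^2$, where $D$ is a disc, and *its metric $g$ is independent of $\varepsilon$*. By (a) and (b), $g$ is complete and of bounded geometry, and $\hat g=g/r^2$ extends smoothly to $\bar D\times\mathbb R^2$.

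The conformal wave operator on $X$ is $\mathcal L=-\Delta-2$. Its positivity follows from McKean's argument [12]. For compactly supported $f$, property (c) gives

$$
3\int f^2\le\int f^2\Delta\rho=-2\int f\,\nabla f\cdot\nabla\rho\le2\|f\|\,\|\nabla f\| .
$$

The set $\rho=0$ has codimension two and contributes no boundary term. Thus $-\Delta\ge9/4$ and $\mathcal L\ge1/4$.

Let $\hat{\mathcal L}$ be the conformal operator of $\hat g$ with Dirichlet conditions at $z=0$. Since $\mathcal Lf=r^{-3}\hat{\mathcal L}(rf)$, we have $\hat{\mathcal L}\ge r_+^2/4$. Its heat kernel at time $u$ obeys the Gaussian bound $Cu^{-2}\exp(Cu-c\hat d^{\,2}/u)$, where $\hat d$ is the $\hat g$ distance. This is the standard bound for a bounded potential on a manifold of bounded geometry [13]. It applies here by domain monotonicity, after extending $\hat g$ to $S^2\times\mathbb R^2$. For $u\ge1$ the spectral gap gives a second bound, $Ce^{-ur_+^2/4}$.

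We integrate over $u$, using the first bound for $u\le1+c'\hat d$ with $c'$ small, and the second beyond. The Green function of $\mathcal L$ then satisfies

$$
|\mathcal G(\mathbf x,\mathbf x')|\le\frac{C\,e^{-c\hat d}}{r\,r'\,\hat d^{\,2}} .\tag{6}
$$

Consequently the image sum

$$
\mathcal G_\varepsilon(\mathbf x,\mathbf x')=\sum_{k\in\varepsilon\mathbb Z^2}\mathcal G(\mathbf x,\mathbf x'+k)\tag{7}
$$

converges. It is the Euclidean Green function of the Hartle–Hawking state on the toroidal black hole, with Dirichlet conditions at infinity.

## IV. Renormalized stress tensor

In point splitting [14], one subtracts the Hadamard singularity from (7), applies

$$
\mathcal D_{\mu\nu}=\tfrac13(\nabla_\mu\nabla'_\nu+\nabla'_\mu\nabla_\nu)-\tfrac16(\nabla_\mu\nabla_\nu+\nabla'_\mu\nabla'_\nu)-\tfrac16g_{\mu\nu}\nabla\!\cdot\!\nabla'+\dots,
$$

takes the coincidence limit, and adds local curvature terms. The dots denote a bounded term without derivatives. We estimate tensor components in an orthonormal frame.

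The subtraction and the local terms involve only $k=0$. They give the renormalized stress tensor of $X$ itself. By bounded geometry, Eq. (6) and interior elliptic estimates, this is bounded by $C\hbar$.

For $k\ne0$, regard $k$ as a Killing vector and put $L_k^2=g(k,k)$. Then $L_k$ is comparable to $r|k|$, and $\hat d(\mathbf x,\mathbf x+k)$ is comparable to $|k|$. Fix a small $\delta>0$.

Suppose first that $L_k\le\delta$. Near a point of radius $r_0$, use $r_0x$, $r_0y$ and correspondingly rescaled coordinates on $D$. In these charts the metric and its derivatives are bounded uniformly in $r_0$, and $k$ acts by a coordinate shift. With $v=\mathbf x'-\mathbf x$, the Hadamard expansion reads

$$
\mathcal G=\frac1{4\pi^2g_{\mathbf x}(v,v)}+\mathcal G_1(\mathbf x,v)+\mathcal G_2(\mathbf x,v).
$$

Here $\mathcal G_1$ is odd and homogeneous of degree $-1$ in $v$. The remainder $\mathcal G_2$ and its first two derivatives are $O(|v|^{-2})$. The constants are uniform in $\mathbf x$; for the smooth part of $\mathcal G_2$ this follows again from (6) and elliptic estimates.

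On the leading term, $\mathcal D_{\mu\nu}$ acts at leading order as $-\partial^2/\partial v^\mu\partial v^\nu$. The image $k$ therefore contributes $\hbar$ times

$$
\frac1{2\pi^2}\Big(\frac{g_{\mu\nu}}{L_k^4}-\frac{4k_\mu k_\nu}{L_k^6}\Big)+\big(\text{odd in }k,\text{ of degree }-3\big)+O(L_k^{-2}).\tag{8}
$$

The odd terms cancel between $k$ and $-k$.

If $L_k>\delta$, the two points are a fixed distance or more apart. Equation (6) and elliptic estimates in each variable bound the contribution by $C\hbar\, r^{-2}|k|^{-2}e^{-c|k|}$. The first term of (8), summed over these $k$, is $O(\varepsilon^{-2}r^{-2})$, so it can be restored at that cost.

Finally, $\sum'|k|^{-2}e^{-c|k|}\le C\varepsilon^{-2}|\ln\varepsilon|$. Multiplying by $\kappa$ and using (3), we obtain

$$
\big|\kappa\langle T_{\mu\nu}\rangle-\Theta_{\mu\nu}\big|\le C\Big(\frac{\varepsilon^2|\ln\varepsilon|}{r^2}+\varepsilon^4\Big)\qquad\text{for all } r\ge r_+,\tag{9}
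$$

where

$$
\Theta_{\mu\nu}=\varepsilon^4{\sum_{k\in\varepsilon\mathbb Z^2}}'\Big(\frac{g_{\mu\nu}}{L_k^4}-\frac{4k_\mu k_\nu}{L_k^6}\Big).\tag{10}
$$

The constant in (9) depends on the black hole but not on $\varepsilon$ or $r$. The tensor $\Theta_{\mu\nu}$ is traceless and independent of $\varepsilon$, and $\Theta^t{}_t=\Theta^r{}_r=W/r^4$.

## V. Back reaction on the metric

In view of (9), the equations to solve are

$$
G_{\mu\nu}-3g_{\mu\nu}=\Theta_{\mu\nu}[g].\tag{11}
$$

They contain no small parameter.

Put $e^{2a}=S^2N$, $b=\ln r$ and $A=a+2b$. From now on a prime denotes $d/d\sigma$, where $d\sigma=e^{-A}d\rho=dr/(SNr^2)$. This is the radial version of the harmonic time used for Bianchi cosmologies.

If $q$ is the metric on a surface of constant $r$, the tangential equations are $\frac12(q^{-1}q')'=e^{2A}(3-\Theta)$, with mixed indices on $\Theta$. Their $tt$ component, torus trace and traceless torus part give

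$$
a''=3e^{2A}-e^{2a}W,\qquad b''=3e^{2A}+e^{2a}W,\qquad\nabla_\sigma\tau'=-2e^{2a}\,{\rm grad}\,W.\tag{12}
$$

The radial equation is

$$
2a'b'+b'^2-\tfrac14|\tau'|^2=3e^{2A}+e^{2a}W.\tag{13}
$$

Where $b'\neq0$, the first equation of (12) follows from the others by differentiating (13).

The horizon lies at $\sigma=-\infty$. There $B\equiv b'=SNr$ and $P\equiv\tau'$ vanish, and we normalize $t$ so that $a'=1$. Introduce

$$
s=\frac r{r_+},\qquad\tilde S=\frac S{S(r_+)},\qquad W_+=W(\tau_+),\qquad\theta=\frac{W_+}{3r_+^4+W_+}\in(0,1),
$$

where $\tau_+=\tau(r_+)$. The system becomes

$$
\begin{aligned}
B_s&=2\tilde S\Big[(1-\theta)s^2+\frac{\theta W}{W_+s^2}\Big], &\nabla_sP&=-\frac{4\theta\tilde S}{W_+s^2}\,{\rm grad}\,W,\\
\tau_s&=\frac P{sB}, &\tilde S_s&=\frac{\tilde S|P|^2}{4sB^2}.
\end{aligned}\tag{14}
$$

To solve it near $s=1$, describe $P$ by its scalar products with the Killing fields that generate translations and dilations of $\tau$. These form a frame, and since $P$ is parallel to $\tau_s$, the operator $\nabla_s$ becomes an ordinary derivative. The first line of (14) expresses $B/(s-1)$ and $P/(s-1)$ as averages over $[1,s]$, the former close to $2$. Substituting into the second line and integrating gives a contraction for $(\tau,\tilde S)$ in a small complex neighborhood of $s=1$. Each pair $(\tau_+,\theta)$ thus determines a unique regular solution, which is analytic at the horizon.

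By (5), $|\nabla_sP|\le4B_s$, so $|P|\le4|B|$. Hence $s|\tau_s|\le4$ and $0\le s\tilde S_s/\tilde S\le4$. The solution therefore exists for all $0<s<\infty$, and $N$ has the sign of $r-r_+$. In particular there is no inner horizon. On compact $s$ intervals the solution depends continuously on $\tau_+$, on the function $W/W_+$, and on $\theta$, *including the endpoints $\theta=0,1$*.

To control the exterior, define the nondecreasing functions

$$
J=\int_{-\infty}^\sigma3e^{2A}d\sigma,\qquad I=\int_{-\infty}^\sigma e^{2a}W\,d\sigma,\qquad K=\int J\,dI .
$$

The two terms of $B_s$ in (14) are $J_s$ and $I_s$, so $I\equiv0$ for $\theta=0$ and $J\equiv0$ for $\theta=1$. From (12),

$$
a'=1+J-I,\qquad b'=J+I,\qquad|\tau'|\le4I.\tag{15}
$$

Integrating $J''=2A'J'=2(1+3J+I)J'$ gives $J'=2J+3J^2+2\int I\,dJ$. This yields

$$
J(2+3J)\le J'\le J(2+3J+2I),\tag{16}
$$

and it turns (13) into

$$
(I-1)^2+I'+\tfrac14|\tau'|^2=1+2K.\tag{17}
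$$

These two relations imply $dK/dJ=JI'/J'\le(1+2K)/(2+3J)$, so

$$
1+2K\le(1+\tfrac32J)^{2/3}.\tag{18}
$$

By (17), $I$ is then bounded for $J\le1$, and $dI/dJ\le CJ^{-4/3}$ for $J\ge1$. Hence *$I$ is bounded by a universal constant*.

For $\theta<1$ we have $J\ge\frac23(1-\theta)(s^3-1)\to\infty$. By (16), infinity is reached at a finite $\sigma_\infty$, with $\sigma_\infty-\sigma\le1/(3J)$. Since $\tau'$ and $(b-a)'=2I-1$ are bounded, the limits

$$
I_\infty,\qquad\tau_\infty,\qquad\lambda=\lim e^{b-a}>0
$$

exist. The rate of convergence is controlled by $J$ alone. The limits are therefore continuous in the data for $0<\theta<1$, and $I_\infty$ is continuous also at $\theta=0$.

Near infinity $J'\sim3J^2$, so $J\sim e^A\sim r^3/\lambda$ and $\sigma_\infty-\sigma\sim\lambda/(3r^3)$. Also $N=r^2b'^2e^{-2A}\sim r^2$, and (14) gives $S=\lambda^{-1}+O(r^{-6})$. Integrating $(a-b)'=1-2I$ inward from infinity, we find $N=r^2-M/r+o(1/r)$ with

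$$
M=\tfrac23\,\lambda\,(1-2I_\infty).\tag{19}
$$

We shall need to estimate $\lambda$. Fix $\gamma>0$ and consider the point where $J=\gamma$. There $e^{2A}=J'/3$ is bounded above and below, by (16). From that point on, $b-a=(A-3a)/2$ changes by a bounded amount. Hence

$$
\lambda\asymp e^{-3a/2}\Big|_{J=\gamma}=\Big(\frac W{I'}\Big)^{3/4}\Big|_{J=\gamma},\tag{20}
$$

where the ratio of the two sides lies between positive constants depending only on $\gamma$.

It remains to check (b) and (c). With $a'=b'+1-2I$ and $\beta=z^3b'$, Eq. (13) reads

$$
3\beta^2+2(1-2I)z^3\beta-\tfrac14z^6|\tau'|^2=e^{2(a-b)}(3+z^4W).
$$

The positive root $\beta$ is analytic and nonzero at $z=0$. Since $d\sigma=-z^2dz/\beta$, the variables $(I,\tau,\tau',a-b)$ obey a system in $z$ that is analytic at $z=0$. This proves (b). The trace of (11) gives $R=-12$. By (16), $A'^2=(1+3J+I)^2\ge3J'=9e^{2A}$, so $\Box\rho=A'e^{-A}\ge3$. This proves (c).

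Every pair $(\tau_+,\theta)$ with $0<\theta<1$ therefore gives a regular black hole, and (9) applies to it. Restoring $\ell$,

$$
\big|G_{\mu\nu}+\Lambda g_{\mu\nu}-\kappa\langle T_{\mu\nu}\rangle_g\big|\le\frac C{\ell^2}\,\frac{\ell_p}{\ell}\ln\frac\ell{\ell_p}\qquad\text{for all }r\ge r_+ .\tag{21}
$$

The expectation value here is taken in the Hartle–Hawking state of $g$ itself.

For the square and hexagonal tori, modular invariance forces ${\rm grad}\,W=0$. There are then solutions with constant $S$ and $\tau$, for which

$$
N=r^2-\frac Mr-\frac W{r^2}.\tag{22}
$$

For $\tau=i$ and $M=0$ this is the first-order metric found in Ref. [3] with transparent conditions, which turns out to solve (11) exactly. When $M=0$, the metric $\hat g$ is even in $z$ and has scalar curvature $12Wz^2\ge0$. Its conformal operator is then strictly positive on the smooth double of $X$. So for these two massless metrics, (6) and (21) hold with transparent and Neumann conditions as well.

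If ${\rm grad}\,W\ne0$, Eq. (22) is still the first-order result for $N$, but no solution has constant $\tau$. We must then determine which pairs $(\tau_\infty,M)$ are attained.

## VI. The cylindrical limit

Let only $x$ be periodic. The preceding analysis applies with $W$ replaced by $W_0$ and with a one-dimensional image sum. Now ${\rm Re}\,\tau$ is constant and $(\ln Y)'=-4I$. Equations (13), (15) and (17) give

$$
\begin{gathered}
I'=2I-5I^2+2K,\qquad I''=2(1+J-5I)I',\\
J'+I'=2J+3J^2+2IJ+2I-5I^2 .
\end{gathered}\tag{23}
$$

For $\theta=1$ we have $K=0$, so $I$ increases to $2/5$ and $I'\to0$.

For $0<\theta<1$ we show that $I_\infty<1/2$. Consider

$$
\Phi=\Big(\frac12-I\Big)\Big(J+\frac{1+13I}5\Big)-I'.
$$

Since $[\ln(J'/I')]'=4J+12I>0$, the function $J$ is convex in $I$. It vanishes at $I=0$, so $2K\le IJ$. The first equation of (23) then gives

$$
\Phi\ge\Big(\frac12-2I\Big)J+\frac{1-9I+24I^2}{10}.
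$$

The quadratic has no real root, so $\Phi>0$ as long as $I\le1/4$. If $I$ never reaches $1/4$ there is nothing more to prove.

Otherwise we use the identity, obtained from the last two equations of (23),

$$
\Phi'=\Big(3J+\frac{7-29I}5\Big)\Phi+\Big(\frac12-I\Big)\frac{252I^2-12I-7}{25}.\tag{24}
$$

While $\Phi>0$ we have $I<1/2$, because $I'>0$. For $1/4\le I<1/2$ the last term of (24) is positive. Together with (16) this gives

$$
[\ln(\Phi/J)]'\ge(3J-\tfrac32)-(3+3J)=-\tfrac92 .
$$

The remaining $\sigma$ interval is finite, so $\Phi/J$ stays above a positive constant up to $\sigma_\infty$. Therefore

$$
\tfrac12-I_\infty\ge\liminf\,\Phi/J>0.\tag{25}
$$

By (19), *every black string of the form (2) that solves (11) has strictly positive mass*. The first-order lapse (22) has a zero for every $M$, but for $M\le0$ no such black string corresponds to it.

## VII. Dressing for arbitrary torus and mass

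We return to the torus and show that the map $(\tau_+,\theta)\mapsto(\tau_\infty,M)$ takes every value infinitely often. We first study it at the two ends of the $\theta$ interval, and then for very elongated horizons.

**Large and small horizons.** *Uniformly for $\tau_+$ in a compact set,*

$$
M\to+\infty\quad\text{as }\theta\to0,\qquad M\to-\infty\quad\text{as }\theta\to1.\tag{26}
$$

It suffices to consider sequences along which $\tau_+$ converges. If $\theta\to0$, then $I_\infty\to0$. The point $J=1$ stays at bounded $s$, where $I'\to0$. Equations (20) and (19) give $\lambda\to\infty$ and $M\to+\infty$.

If $\theta\to1$, the limiting solution has $J=0$, and its $I$ must eventually exceed $1$. Otherwise $b'\le1$, so $\sigma$ would range up to $+\infty$. Moreover $a'\ge0$, so $I'\ge\frac32e^{2a}$ would make $I$ unbounded, a contradiction.

Choose $\gamma>0$ and $s_0$ with $I(s_0)>1+2\gamma$ on the limiting solution. The same inequality eventually holds along the sequence, while $J(s_0)\to0$. By (16), the $\sigma$ interval from $s_0$ to the point $J=\gamma$ becomes arbitrarily long. On it $a'\le-\gamma$. Hence $\lambda\to\infty$ by (20), and $M\le-\frac23\lambda\to-\infty$.

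**Elongated horizons.** Write $Y_+={\rm Im}\,\tau_+$ and $Y_\infty={\rm Im}\,\tau_\infty$. *For every real $M_0$ and every $c>0$ there is $Y_*>1$ such that*

$$
Y_+\ge Y_*\ \text{ and }\ M=M_0\quad\Longrightarrow\quad Y_\infty<c.\tag{27}
$$

Suppose instead that a sequence has $Y_+\to\infty$, $M=M_0$ and $Y_\infty\ge c$. We may assume $\theta\to\theta_*\in[0,1]$. After the isometry $\tau\mapsto(\tau-{\rm Re}\,\tau_+)/Y_+$, Eq. (5) shows that $W/W_+$ tends to $Y^2$, locally and with all derivatives. On compact $s$ intervals the solutions thus converge to the cylindrical solution with parameter $\theta_*$.

If $\theta_*<1$, then $I_\infty$ has a limit smaller than $1/2$, by (25); the limit is zero if $\theta_*=0$. The point $J=1$ stays at bounded $s$, where $W\to\infty$ and $I'$ is bounded. So $\lambda\to\infty$ and $M\to+\infty$, a contradiction.

Now let $\theta_*=1$. Put

$$
\varphi=\ln Y,\qquad I_0=\int_{-\infty}^\sigma e^{2a}W_0\,d\sigma,\qquad Z=\int_{-\infty}^\sigma\big(|\tau'|^2-\varphi'^2\big)d\sigma .
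$$

Both integrals are nondecreasing. On the limiting solution $I\to2/5$, so there is a fixed $s_0$ with $I_0(s_0)\ge3/8$ for all late members of the sequence. The $\varphi$ component of (12), combined with (5), gives

$$
\varphi''=-Z'-2e^{2a}\partial_\varphi W\le-Z'-4I_0'+4(I-I_0)'.
$$

Integrating from the horizon,

$$
\varphi'\le4I-3-Z\qquad(s\ge s_0).\tag{28}
$$

We first show that $Y$ has a positive lower bound for $s\ge s_0$, uniformly along the sequence. If $I_\infty\le3/4$, then $Y$ is nonincreasing there, and $Y\ge Y_\infty\ge c$.

If $I_\infty>3/4$, Eq. (19) gives $\lambda\le3|M_0|$. By (20) with $\gamma=1/16$, $a$ is then bounded below at $J=\gamma$. The set where $s\ge s_0$ and $\varphi'>0$ is covered by three sets, each of bounded $\sigma$ measure.

- The set $J\ge\gamma$ has length at most $1/(3\gamma)$.
- The set $J\le\gamma$, $I\ge9/8$, if nonempty, is an interval ending at $J=\gamma$. On it $a'\le-1/16$, and $e^{2a}=I'/W$ is bounded above by (17) and (18). Since $a$ is bounded below at the endpoint, the length is bounded.
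- On the set $s\ge s_0$, $I\le9/8$, $\varphi'>0$, Eq. (28) gives $I>3/4$, $\varphi'\le3/2$ and $Z\le3/2$. Equation (17) gives $|\tau'|^2\ge15/4-4I'$, so $(Z+4I)'\ge3/2$. The function $Z+4I$ is nonnegative and nondecreasing, and is at most $6$ on this set. The measure is therefore at most $4$.

Since $\varphi'\le4I$ is bounded, the total increase of $\varphi$ beyond $s_0$ is bounded. With $Y_\infty\ge c$, this proves the lower bound on $Y$. By (5), $I'=e^{2a}W$ is then uniformly comparable to $e^{2a+2\varphi}$ for $s\ge s_0$.

Given $\delta>0$, choose $s_1\ge s_0$ at which the limiting solution has $I'<\delta$. Late members of the sequence have $I<2/5$ and $I'<\delta$ there. Beyond $s_1$, as long as $I\le1/2$, Eqs. (15) and (28) give

$$
(2a+2\varphi)'\le2J+6I-4\le2J-1 .
$$

By (16), $\int2J\,d\sigma\le\frac23\ln(1+\frac32J)$. Writing $\sigma_1=\sigma(s_1)$, we obtain

$$
I'\le C\delta\,e^{-(\sigma-\sigma_1)}\,(1+\tfrac32J)^{2/3},\tag{29}
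$$

with $C$ independent of $\delta$. The integral of the right side is at most $C'\delta$: use the exponential for $J\le1$, and $d\sigma\le dJ/(3J^2)$ for $J\ge1$.

Fix $\delta$ with $C'\delta<1/20$. Then $I$ stays below $9/20$, so (29) holds up to infinity and $M\ge\lambda/15$. Since $J(s_1)\to0$ along the sequence, $\sigma-\sigma_1\to\infty$ at the point $J=1$. There $I'\to0$ by (29), and so $\lambda\to\infty$ by (20). This contradicts $M=M_0$ and proves (27).

**Existence.** Let $\tau_0$ and $M_0$ be given, and write $\tau_+=\xi+iY_+$. The shift $\xi\to\xi+1$ sends $\tau_\infty$ to $\tau_\infty+1$ and preserves $M$. By (26), the data with $M=M_0$ and $Y_+$ in a compact interval form a compact set modulo this shift. In particular there is $c_0>0$ such that $Y_\infty\ge c_0$ whenever $Y_+=1$ and $M=M_0$.

The points $\tau_j=\tau_0/(j\tau_0+1)$, with $j$ a positive integer, are modular images of $\tau_0$, and ${\rm Im}\,\tau_j\to0$. Take any $j$ with $c\equiv{\rm Im}\,\tau_j<c_0$, and take $Y_*$ from (27). On the box $|\xi|\le L$, $1\le Y_+\le Y_*$, $\theta_1\le\theta\le\theta_2$, define

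$$
F_1={\rm Re}(\tau_\infty-\tau_j),\qquad F_2=Y_\infty-c+\chi(Y_+)\,|M-M_0|,\qquad F_3=M-M_0,
$$

where $\chi$ is an affine function. We fix the free choices in the following order.

- By (26), choose $\theta_1,\theta_2\in(0,1)$ so that $F_3>0$ at $\theta_1$ and $F_3<0$ at $\theta_2$.
- On the face $Y_+=1$, the set where $Y_\infty\le c$ is compact modulo the shift and does not meet $M=M_0$. So $F_2>0$ on this face if $\chi(1)$ is large and positive. In the same way, (27) gives $F_2<0$ on the face $Y_+=Y_*$ if $\chi(Y_*)$ is large and negative.
- The function $F_1-\xi$ is periodic in $\xi$, hence bounded. For large $L$, $F_1$ has opposite signs on the faces $\xi=\pm L$.

The Poincaré–Miranda theorem [15] states that $n$ continuous functions on an $n$-dimensional box have a common zero if each has opposite signs on its own pair of opposite faces. At such a zero, $M=M_0$ and $\tau_\infty=\tau_j$. A change of lattice basis leaves (11) invariant and brings $\tau_j$ back to $\tau_0$.

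As $j\to\infty$, the value of $Y_+$ at the zero tends to infinity. Otherwise a subsequence of the data would stay in a compact set modulo the shift, where $Y_\infty$ is bounded below. For $Y_+\ge1$, the number $Y_+$ is the horizon area divided by the squared length of its shortest closed geodesic. Different values thus belong to different geometries. We have proved the following.

**Theorem.** *For every $\tau_0$ in the upper half plane and every real $M_0$, Eq. (11) has infinitely many pairwise non-isometric regular black hole solutions with $\tau_\infty=\tau_0$ and $M=M_0$. Each extends as a solution of (11) to all $r>0$, with $N<0$ throughout $r<r_+$. On and outside its horizon, each satisfies the semiclassical equations to the accuracy (21).*

## VIII. Conclusions

The dressing found in Ref. [3] at first order, for the massless square torus, survives nonlinear back reaction and extends to every torus and every mass. Each naked singularity in the family (1) has black hole counterparts with the same mass and conformal boundary, whose horizon area is of order $\ell\ell_p$. The failure of the dressing on the cylinder shows that this could not have been inferred from perturbation theory.

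The analysis of Eq. (11) also covers other matter. For $n_B$ bosonic and $n_F$ fermionic massless degrees of freedom, the terms of the flat Casimir sum carry weights $n_B\mp n_F$, with signs fixed by the spin structure. If $n_B>n_F$, all weights are positive. The existence proof then goes through for every spin structure, using the shift $\tau\to\tau+2$ and even $j$. For periodic fermions with $n_F>n_B$ one has $I<0$, and (19) excludes nondegenerate black holes of the form (2) with $M\le0$. We have proved the error bound (9) only for the conformal scalar field.

Equation (21) bounds the residual of the semiclassical equations. It does not assert that an exact solution of these nonlocal equations lies nearby. Its constant depends on the solution, so it controls any finite collection of the black holes once $\ell/\ell_p$ is large enough, but not all of them at once. Their stability, and which of them is reached in collapse or evaporation, remain open.

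## References

[1] J. P. S. Lemos, Phys. Lett. B **353**, 46 (1995); L. Vanzo, Phys. Rev. D **56**, 6475 (1997); D. R. Brill, J. Louko and P. Peldán, Phys. Rev. D **56**, 3600 (1997).

[2] J. P. S. Lemos, Phys. Rev. D **57**, 4600 (1998).

[3] M. M. Caldarelli, *Quantum implementation of the cosmic censorship conjecture for toroidal black holes*, gr-qc/9802024.

[4] G. Lifschytz and M. Ortiz, gr-qc/9310008; D. Binosi, V. Moretti, L. Vanzo and S. Zerbini, gr-qc/9809041.

[5] M. Casals, A. Fabbri, C. Martínez and J. Zanelli, Phys. Lett. B **760**, 244 (2016), arXiv:1605.06078; arXiv:1902.01583.

[6] R. Emparan, A. Fabbri and N. Kaloper, hep-th/0206155; R. Emparan, A. M. Frassino and B. Way, arXiv:2007.15999.

[7] T. Morley, P. Taylor and E. Winstanley, arXiv:1808.04386; A. A. Saharian, G. V. Mirzoyan and V. S. Torosyan, arXiv:2607.04483.

[8] A. M. Frassino, R. A. Hennigar, J. F. Pedraza and A. Svesko, *Quantum censors: backreaction builds horizons*, arXiv:2505.09689.

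[9] N. Arkani-Hamed, S. Dubovsky, A. Nicolis and G. Villadoro, *Quantum horizons of the Standard Model landscape*, hep-th/0703067.

[10] Y. Hamada, Y. Hamada and H. Kimura, *Black string in the Standard Model*, arXiv:2501.05678.

[11] G. B. De Luca, E. Silverstein and G. Torroba, *Hyperbolic compactification of M-theory and de Sitter quantum gravity*, arXiv:2104.13380.

[12] H. P. McKean, J. Diff. Geom. **4**, 359 (1970).

[13] S. Y. Cheng, P. Li and S.-T. Yau, Amer. J. Math. **103**, 1021 (1981); E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge University Press, 1989).

[14] N. D. Birrell and P. C. W. Davies, *Quantum Fields in Curved Space* (Cambridge University Press, 1982); Y. Décanini and A. Folacci, Phys. Rev. D **78**, 044025 (2008).

[15] W. Kulpa, *The Poincaré–Miranda theorem*, Amer. Math. Monthly **104**, 545 (1997).
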